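\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\To}{\Rightarrow}
\newcommand{\maps}{\colon}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hskip 2em $\Box$ \vskip 2ex}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Lie $2$-Algebras, One Variable at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Baez and Crans showed that semistrict Lie 2-algebras and 2-term
$L_\infty$-algebras form 2-equivalent 2-categories.  We give a short,
self-contained proof, valid over any commutative ring.  The idea is to
regard the bracket on a 2-vector space $L$ as a linear functor from $L$
to the 2-vector space $\End(L)$.  Every question of functoriality or
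naturality is then settled, in both directions at once, by a single lemma
about functors of one variable.  We never need to expand the bracket of
two general morphisms, check that it preserves composition, or form a
tensor product of 2-vector spaces.
\end{abstract}

\section{Introduction}

A category theorist who wants to relax the Jacobi identity replaces it by
a natural isomorphism, and arrives at `semistrict Lie 2-algebras'.  A
homotopy theorist replaces it by a chain homotopy, and arrives at
`$L_\infty$-algebras' \cite{LM}.  The main theorem of Baez and Crans
\cite[Section 4.3]{BC} says that for complexes with two terms they have
reached the same place: the 2-categories Lie2Alg and 2TermL$_\infty$ are
2-equivalent.

The laborious part of this theorem is the bracket.  On the categorical
side any two morphisms have a bracket, while on the homological side the
bracket of two 1-chains is zero.  Baez and Crans bridge the gap by hand.
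They write two formulas for the bracket of morphisms, prove that these
agree, and check bilinearity, skew-symmetry, and preservation of
identities and composites.  They verify naturality of the Jacobiator from
these formulas, and then give a second argument for the opposite
direction; see also Crans' thesis \cite{Crans}.

The most economical treatment we know is due to Roytenberg \cite{R}, who
also weakens skew-symmetry.  It rests on a description of linear functors
out of an $n$-fold tensor product, stated there without proof, in which
the bracket of two morphisms acquires a correction term called the
`derived bracket'.  As he points out, one cannot simply appeal to the
equivalence between 2-vector spaces and 2-term complexes, since this does
not preserve tensor products.  Khudaverdyan, Mandal and Poncin \cite{KMP}
analyze this obstacle, and in their work on Lie 3-algebras they too match
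the brackets by direct calculation.

Our observation is that one {\it can} simply appeal to that equivalence,
by using functor categories in place of tensor products.  A bilinear
functor $L \times L \to L$ is a linear functor $L \to \End(L)$, and
$\End(L)$ is again a 2-vector space.  So we use the dictionary between
linear functors and chain maps twice: once to compute $\End(L)$, and once
to describe functors into it.  The result is exactly the $L_\infty$ axiom
for the binary operation.  No separate theory of multilinear functors is
needed, and the derived bracket never comes up.

In Section \ref{cats} we recall two textbook facts about functors of
several variables.  These are the only results we quote.  In Section
\ref{2vs} we prove the dictionary and apply it to brackets.  The
dictionary is not new: it appears in \cite{BC}, along with the notion of
`arrow part', and is traced there to Grothendieck.  Neither is the
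description of $\End(L)$, which goes back to Deligne's treatment of
Picard stacks \cite[Section 1.4]{D} and is familiar from the
representation theory of Lie 2-algebras \cite{LL,SLZ}.  Roytenberg also
notes that linear functors form a 2-vector space.  Our contribution is to
use these facts in place of the calculations described above.

In Section \ref{Lie2algs} we define the two 2-categories and prove the
theorem, including the part about 2-morphisms.  The three coherence laws
are compared by taking arrow parts, as in \cite{BC,R}.  In Section
\ref{conclusions} we explain where the usual calculations have gone.

{\bf Note:} We work over any commutative ring $k$, and say `vector space'
for $k$-module.  Following \cite{BC}, the composite $fg$ of two morphisms
means `first $f$, then $g$', and 2-categories and 2-functors are strict.
We identify each object $x$ of a category with its identity morphism
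$1_x$.  This renaming replaces each category by an isomorphic one,
compatibly with all functors and natural transformations, so it has no
effect on questions of 2-equivalence.

\section{Functor Categories} \label{cats}

Write $s$ and $t$ for source and target.  Any morphism of a product
category $X \times Y$ factors as $(f,g) = (s(f),g)\,(f,t(g))$, where each
factor moves just one variable.  This has two familiar consequences
\cite[Sections II.3, II.5 and IV.6]{Mac}:

\begin{itemize}
\item {\bf Currying.}  Functors $B \maps X \times Y \to Z$ correspond
bijectively to functors $A$ from $X$ to the category of functors
$Y \to Z$, by the formulas
\begin{equation} \label{curry}
\begin{gathered}
A(x)(g) = B(x,g), \qquad A(f)_y = B(f,y), \\
B(f,g) = A(s(f))(g) \;\, A(f)_{t(g)} .
\end{gathered}
\end{equation}
Here $x,y$ are objects and $f,g$ are morphisms.

\item {\bf Separate naturality.}  Given functors
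$P,Q \maps X_1 \times \cdots \times X_n \to Z$, a family of morphisms
$P(x_1,\dots,x_n) \to Q(x_1,\dots,x_n)$ is natural if and only if it is
natural in each variable when the others are fixed objects.
\end{itemize}

\section{$2$-Vector spaces} \label{2vs}

\begin{defn}
A {\bf 2-vector space} is a category $L$ whose objects and morphisms form
vector spaces $L_0$ and $L_1$, with source, target, identities and
composition given by linear maps.  A functor $L^n \to L'$ is
{\bf $n$-linear} if it is linear in each argument, on both objects and
morphisms.  A natural transformation between such functors is
{\bf $n$-linear} if its components are linear in each argument.
\end{defn}

By a {\bf 2-term complex} we mean a vector space $V = V_0 \oplus V_1$
with a linear map $d \maps V_1 \to V_0$, which we extend by zero on
$V_0$.  Throughout, $w,x,y,z$ lie in $V_0$ and $h$ lies in $V_1$.  A
{\bf chain map} $V \to V'$ is a linear map preserving degrees and
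commuting with $d$.  Each linear map $\tau \maps V_0 \to V'_1$ gives a
chain map $\partial\tau$, namely
\[  (\partial\tau)(x+h) = d(\tau(x)) + \tau(dh) , \]
and we call $\tau$ a {\bf chain homotopy} from $\phi$ to $\psi$ if
$\partial\tau = \psi - \phi$.

The space of morphisms of a 2-vector space $L$ is itself a 2-term
complex, which we call the {\bf complex of $L$}: we set
\[  V = L_1, \qquad V_0 = L_0, \qquad V_1 = \ker(s), \qquad d = t - s . \]
The component of a morphism $f$ in $V_1$ is its {\bf arrow part},
$\vec{f} = f - s(f)$.  Here is the dictionary.

\begin{lemma} \label{dictionary}
\begin{itemize}
\item[(a)] Each 2-term complex is the complex of exactly one 2-vector
space.  In this 2-vector space all morphisms are invertible, and
$fg = f + \vec{g}$.

\item[(b)] Let $L,L'$ have complexes $V,V'$.  A linear map $V \to V'$ is
a functor $L \to L'$ if and only if it is a chain map.

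\item[(c)] Let $F,G \maps L \to L'$ be linear functors and let
$\tau \maps V_0 \to V'_1$ be linear.  The morphisms
$\theta_x = F(x) + \tau(x)$ form a natural transformation $F \To G$ if
and only if $\partial\tau = G - F$.  Every linear natural transformation
$F \To G$ has this form for a unique $\tau$.
\end{itemize}
\end{lemma}

\Proof (a) The complex determines $s$, which is the projection onto
$V_0$, and $t = s + d$.  A composable pair $(f,g)$ is the sum of the
composable pairs $(f,t(f))$ and $(0,\vec{g})$, each of which contains an
identity, so linearity forces $fg = f + \vec{g}$.  Conversely, for any
complex these linear formulas define a groupoid, namely the action
groupoid of the group $V_1$ acting on $V_0$ by $x \mapsto x + dh$.

(b) A linear map commutes with $s$ and $t$ if and only if it commutes
with $s$ and $d$, that is, if and only if it is a chain map.  It then
preserves identities, and also composites $fg = f + g - s(g)$.

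(c) The target of $\theta_x$ is $G(x)$ for all $x$ if and only if
$\partial\tau = G - F$ on $V_0$.  Granting this, for $f = x+h$ the
naturality equation $F(f)\,\theta_{x+dh} = \theta_x\,G(f)$ reads
\[  F(x) + F(h) + \tau(x+dh) = F(x) + \tau(x) + G(h) , \]
which says that $\partial\tau = G - F$ on $V_1$.  For the last claim,
$\tau(x)$ must be the arrow part of $\theta_x$.  \qed

Parts (a) and (b) give a test for commutativity of diagrams, which we
call the {\bf arrow rule}: {\it two composites with the same source are
equal if and only if the arrow parts of their factors have the same sum.}
In applying it, we use that taking arrow parts is linear, kills
identities, and commutes with linear functors.

Now comes the key step.  We say a bilinear map
$l_2 \maps V \times V \to V$ has degree zero if it sends $V_i \times V_j$
into $V_{i+j}$, where $V_2 = 0$.  Then $l_2(h,-)$ vanishes on $V_1$, and
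we regard it as a map $V_0 \to V_1$.

\begin{proposition} \label{bracket}
Let $L$ be a 2-vector space with complex $V$.  Bilinear functors
$[\cdot,\cdot] \maps L \times L \to L$ correspond bijectively to bilinear
maps $l_2 \maps V \times V \to V$ of degree zero such that for all $x$
and $h$,
\begin{equation} \label{L2}
l_2(x,-) \textrm{ is a chain map} \qquad \textrm{and} \qquad
\partial\bigl(l_2(h,-)\bigr) = l_2(dh,-) .
\end{equation}
We have $[a,b] = l_2(a,b)$ whenever $a$ or $b$ lies in $V_0$.  Moreover,
$[a,b] = -[b,a]$ for all $a,b \in V$ if and only if the same is true of
$l_2$.
\end{proposition}

\Proof Let $\End(L)$ be the category of linear functors $L \to L$ and
linear natural transformations.  Since composition in $L$ is linear, this
is a 2-vector space under pointwise operations.  By the first two
formulas in (\ref{curry}), currying a bilinear functor gives a linear
functor $A \maps L \to \End(L)$.  By the third formula and the linearity
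of composition, every such $A$ comes from a bilinear functor.

By Lemma \ref{dictionary}(b), the objects of $\End(L)$ are the chain maps
$V \to V$.  By (c), its morphisms with source $0$ are the linear maps
$\tau \maps V_0 \to V_1$, and the target of $\tau$ is $\partial\tau$.  So
the complex of $\End(L)$ is
\[  \Hom(V_0,V_1) \stackrel{\partial}{\longrightarrow}
    \{ \textrm{chain maps } V \to V \} . \]
Using (b) once more, $A$ is the same as a chain map from $V$ to this
complex.  This assigns, linearly, a chain map $l_2(x,-)$ to each $x$ and
a map $l_2(h,-) \maps V_0 \to V_1$ to each $h$, subject to
$\partial(l_2(h,-)) = l_2(dh,-)$.  That is the desired bijection, and the
first two formulas in (\ref{curry}) show that $[a,b] = l_2(a,b)$ when
either argument is an object.

It follows that the bilinear functor $(a,b) \mapsto -[b,a]$ corresponds
to the map $(a,b) \mapsto -l_2(b,a)$.  Since the correspondence is a
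bijection, this proves the last claim.  \qed

\section{Semistrict Lie $2$-algebras} \label{Lie2algs}

\subsection{Definitions}

The following notions are those of \cite{BC}, with the commutative
diagrams written as equations.

\begin{defn}
A {\bf semistrict Lie 2-algebra} is a 2-vector space $L$ with:
\begin{itemize}
\item a bilinear functor $[\cdot,\cdot] \maps L \times L \to L$ such that
$[f,g] = -[g,f]$,
\item a trilinear natural isomorphism
$J_{x,y,z} \maps [[x,y],z] \to [x,[y,z]] + [[x,z],y]$, called the
{\bf Jacobiator}, whose arrow part is completely antisymmetric.
\end{itemize}
These must obey the {\bf Jacobiator identity}
\begin{equation} \label{octagon}
\begin{aligned}
& J_{[w,x],y,z} \, ([J_{w,x,z},y] + 1) \,
  (J_{w,[x,z],y} + J_{[w,z],x,y} + J_{w,x,[y,z]}) \\
& = [J_{w,x,y},z] \, (J_{[w,y],x,z} + J_{w,[x,y],z}) \,
  ([J_{w,y,z},x] + 1) \, ([w,J_{x,y,z}] + 1) ,
\end{aligned}
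\end{equation}
where each $1$ is the identity on the summands left untouched.
\end{defn}

\begin{defn}
A {\bf homomorphism} $F \maps L \to L'$ is a linear functor together with
a skew-symmetric bilinear natural transformation
$F_2(x,y) \maps [Fx,Fy] \to F[x,y]$ obeying
\begin{equation} \label{hexagon}
\begin{aligned}
& [F_2(x,y),Fz] \; F_2([x,y],z) \; F(J_{x,y,z}) \\
& \quad = J_{Fx,Fy,Fz} \; \bigl([Fx,F_2(y,z)] + [F_2(x,z),Fy]\bigr) \\
& \qquad\qquad\qquad \bigl(F_2(x,[y,z]) + F_2([x,z],y)\bigr) .
\end{aligned}
\end{equation}
A {\bf 2-homomorphism} $\theta \maps F \To G$ is a linear natural
transformation obeying
\begin{equation} \label{square}
F_2(x,y) \; \theta_{[x,y]} = [\theta_x,\theta_y] \; G_2(x,y) .
\end{equation}
\end{defn}

Homomorphisms compose as functors, with
\[  (FG)_2(x,y) = G_2(Fx,Fy) \; G(F_2(x,y)) , \]
and an identity homomorphism has an identity for $F_2$.  The
2-homomorphisms compose as natural transformations.  This gives the
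2-category {\bf Lie2Alg}.

For completeness we recall why it is a 2-category; the reasons are the
same as for monoidal functors.  The transformation $(FG)_2$ is natural,
and it is bilinear and skew-symmetric because composition is linear.
Abbreviate (\ref{hexagon}) to $P_F \, F(J) = J \, Q_F$.  Naturality of
$G_2$ gives $P_{FG} = P_G \, G(P_F)$ and $Q_{FG} = Q_G \, G(Q_F)$, with
$P_G,Q_G$ evaluated at $(Fx,Fy,Fz)$.  Hence
\[  P_{FG} \, G(F(J)) = P_G \, G(J) \, G(Q_F) = J \, Q_{FG} . \]
Equation (\ref{square}) passes to vertical composites because the bracket
is a functor.  For a homomorphism $H$, it passes to $\theta_{Hx}$ by
naturality of $\theta$ and to $H(\theta_x)$ by naturality of $H_2$, and
thus to horizontal composites.  Both ways of forming $(FGH)_2$ give
$H_2 \, H(G_2) \, H(G(F_2))$, the unit laws are immediate, and the laws
for 2-morphisms are those of natural transformations.

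\subsection{$L_\infty$-algebras}

For homogeneous elements $a_1, \dots, a_n$ of a graded vector space and a
permutation $\sigma$, let $\chi(\sigma)$ be the sign obtained by
assigning $-(-1)^{pq}$ to each exchange of neighbors of degrees $p$ and
$q$.  Our signs are those of \cite{BC,LM}.

\begin{defn}
A {\bf 2-term $L_\infty$-algebra} is a graded vector space
$V = V_0 \oplus V_1$ with $n$-linear operations $l_n$ of degree $n-2$,
for $n \ge 1$, such that
$l_n(a_{\sigma(1)},\dots,a_{\sigma(n)}) = \chi(\sigma)\,l_n(a_1,\dots,a_n)$
and
\begin{equation} \label{stasheff}
\sum_{i+j=n+1} \sum_\sigma \chi(\sigma) (-1)^{i(j-1)} \,
l_j\bigl(l_i(a_{\sigma(1)},\dots,a_{\sigma(i)}),
a_{\sigma(i+1)},\dots,a_{\sigma(n)}\bigr) = 0 .
\end{equation}
The inner sum runs over permutations that are increasing on both
$\{1,\dots,i\}$ and $\{i+1,\dots,n\}$.
\end{defn}

We write $d$ for $l_1$.  We also write $[a,b]$ for $l_2(a,b)$, but only
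when one argument lies in $V_0$.  By Proposition \ref{bracket}, this will
never conflict with the categorical bracket.

\begin{lemma} \label{unpack}
A 2-term $L_\infty$-algebra amounts to a 2-term complex $V$, a
skew-symmetric bilinear map $l_2$ of degree zero, and a completely
antisymmetric trilinear map $l_3 \maps V_0^3 \to V_1$, satisfying
{\rm (\ref{L2})},
\begin{equation} \label{L3}
\partial\bigl(l_3(x,y,-)\bigr)(a) = [x,[y,a]] + [y,[a,x]] + [a,[x,y]]
\qquad (a \in V),
\end{equation}
and
\begin{equation} \label{L4}
\begin{aligned}
& l_3([w,x],y,z) + [l_3(w,x,z),y] + l_3(w,[x,z],y) \\
& \qquad\qquad + l_3([w,z],x,y) + l_3(w,x,[y,z]) \\
& = [l_3(w,x,y),z] + l_3([w,y],x,z) + l_3(w,[x,y],z) \\
& \qquad\qquad + [l_3(w,y,z),x] + [w,l_3(x,y,z)] .
\end{aligned}
\end{equation}
\end{lemma}

\Proof For reasons of degree $l_n = 0$ when $n \ge 4$, the map $l_3$
vanishes if any argument lies in $V_1$, and $l_2$ vanishes if both do.
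So graded antisymmetry is ordinary antisymmetry.  The left side of
(\ref{stasheff}) is graded antisymmetric of degree $n-3$, so only
$n = 2,3,4$ impose conditions.

For $n = 2$ we get $d\,l_2(a,b) = l_2(da,b) + (-1)^{\deg a}\,l_2(a,db)$.
The cases $a = x$ and $a = h$ are the two halves of (\ref{L2}).  For
$n = 3$ at most one argument can have degree 1, and we may put it last,
getting
\[  d\,l_3(x,y,a) + l_3(da,x,y) + [[x,y],a] - [[x,a],y] + [[y,a],x] = 0 . \]
This is (\ref{L3}).  For $n = 4$ all arguments must have degree 0, and we
get
\begin{align*}
0 = {} & l_3([w,x],y,z) - l_3([w,y],x,z) + l_3([w,z],x,y) \\
& - [l_3(w,x,y),z] + [l_3(w,x,z),y] - [l_3(w,y,z),x] \\
& + l_3([x,y],w,z) - l_3([x,z],w,y) + l_3([y,z],w,x) + [l_3(x,y,z),w] .
\end{align*}
Use antisymmetry to bring $w$ to the front of each term in the last line.
Sorting the ten terms by sign then gives (\ref{L4}).  \qed

The morphisms and 2-morphisms are again those of \cite{BC}.  Evaluating
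(\ref{H2}) below on $V_0$ and on $V_1$ gives the first two equations in
their definition.

\begin{defn}
An {\bf $L_\infty$-homomorphism} $\phi \maps V \to V'$ is a chain map
together with a skew-symmetric bilinear map
$\phi_2 \maps V_0 \times V_0 \to V'_1$ obeying
\begin{equation} \label{H2}
\partial\bigl(\phi_2(x,-)\bigr)(a) = \phi[x,a] - [\phi x,\phi a]
\qquad (a \in V)
\end{equation}
and
\begin{equation} \label{H3}
\begin{aligned}
& [\phi_2(x,y),\phi z] + \phi_2([x,y],z) + \phi(l_3(x,y,z)) \\
& \quad = l_3(\phi x,\phi y,\phi z) + [\phi x,\phi_2(y,z)]
  + [\phi_2(x,z),\phi y] \\
& \qquad\qquad\qquad + \phi_2(x,[y,z]) + \phi_2([x,z],y) .
\end{aligned}
\end{equation}
An {\bf $L_\infty$-2-homomorphism} $\tau \maps \phi \To \psi$ is a chain
homotopy obeying
\begin{equation} \label{T2}
\phi_2(x,y) + \tau[x,y] =
[\phi x,\tau y] + [\tau x,\psi y] + \psi_2(x,y) .
\end{equation}
\end{defn}

The $L_\infty$-homomorphisms compose as chain maps, with
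\[  (\phi\psi)_2(x,y) = \psi_2(\phi x,\phi y) + \psi(\phi_2(x,y)) . \]
The 2-homomorphisms compose as chain homotopies: vertical composition is
addition, and the horizontal composite of $\tau \maps \phi \To \psi$ and
$\tau' \maps \phi' \To \psi'$ is
$x \mapsto \tau'(\phi x) + \psi'(\tau x)$.  Identities have $\phi_2 = 0$
and $\tau = 0$, respectively.  We call the resulting structure
{\bf 2TermL$_\infty$}.  That it is a 2-category will follow from the
proof below.

\begin{theorem}[Baez--Crans] \label{main}
There is a 2-equivalence between {\rm Lie2Alg} and
{\rm 2TermL}$_\infty$.  Indeed, with objects identified with their
identity morphisms, passing from a 2-vector space to its complex gives an
isomorphism between these 2-categories.
\end{theorem}

\Proof We match objects, morphisms and 2-morphisms in turn.  Each step is
a bijection, so there will be no converse to prove.

{\it Objects.}  By Lemma \ref{dictionary}(a) and Proposition
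\ref{bracket}, a 2-vector space with a skew-symmetric bilinear functor is
the same as a 2-term complex with a skew-symmetric $l_2$ satisfying
(\ref{L2}).  A trilinear family of morphisms with source $[[x,y],z]$ and
completely antisymmetric arrow part has the form
\[  J_{x,y,z} = [[x,y],z] + l_3(x,y,z) \]
for a unique completely antisymmetric trilinear
$l_3 \maps V_0^3 \to V_1$.  These morphisms are automatically invertible.
The intended target functor of $J$ minus its source functor is
\[  [a,[b,c]] + [b,[c,a]] + [c,[a,b]] . \]
So by Lemma \ref{dictionary}(c), $J$ has the right target and is natural
in its last variable if and only if (\ref{L3}) holds.  Both this
difference and $l_3$ are invariant under cyclic permutations, so the
other two variables give the same condition.  By separate naturality,
(\ref{L3}) therefore says exactly that $J$ is a natural isomorphism of
the required kind.  Since $[x,-]$ and $[-,x]$ are linear functors, the
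arrow rule turns (\ref{octagon}) into (\ref{L4}), term by term.  By Lemma
\ref{unpack}, we have a bijection on objects.

{\it Morphisms.}  By Lemma \ref{dictionary}(b), a linear functor $F$ is a
chain map $\phi$.  A skew-symmetric bilinear family of morphisms with
source $[Fx,Fy]$ has the form
\[  F_2(x,y) = [\phi x,\phi y] + \phi_2(x,y) \]
for a unique skew-symmetric bilinear
$\phi_2 \maps V_0 \times V_0 \to V'_1$.  By Lemma \ref{dictionary}(c), it
has the right target and is natural in $y$ if and only if (\ref{H2})
holds.  By skew-symmetry the variable $x$ gives the same condition.  The
arrow rule turns (\ref{hexagon}) into (\ref{H3}), term by term.

{\it 2-Morphisms.}  Let $F,G$ correspond to $\phi,\psi$.  By Lemma
\ref{dictionary}(c), the formula $\theta_x = \phi(x) + \tau(x)$ matches
linear natural transformations $F \To G$ with chain homotopies from
$\phi$ to $\psi$.  As the bracket is a functor, we have
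$[\theta_x,\theta_y] = [Fx,\theta_y]\,[\theta_x,Gy]$, and so the arrow
rule turns (\ref{square}) into (\ref{T2}).

{\it Composition.}  In Lie2Alg, the composite of homomorphisms and the
vertical and horizontal composites of 2-homomorphisms are given by
\[  G_2(Fx,Fy)\;G(F_2(x,y)), \qquad \theta_x\,\theta'_x, \qquad
    \theta'_{Fx}\;G'(\theta_x) . \]
Their arrow parts are
\[  \psi_2(\phi x,\phi y) + \psi(\phi_2(x,y)), \qquad \tau x + \tau' x,
    \qquad \tau'(\phi x) + \psi'(\tau x) , \]
which are the composites in 2TermL$_\infty$, and identities have arrow
part zero.  Our bijections thus preserve all composites and identities.
Hence 2TermL$_\infty$ is a 2-category, isomorphic to Lie2Alg.  \qed

\section{Conclusions} \label{conclusions}

The proof is short because one fact, Lemma \ref{dictionary}(c), does four
jobs:

\begin{center}
\begin{tabular}{|c|c|c|} \hline
natural transformation & chain homotopy & equation \\ \hline
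$[h,-] \maps 0 \To [dh,-]$ & $l_2(h,-)$    & (\ref{L2}) \\ \hline
$J_{x,y,-}$                & $l_3(x,y,-)$  & (\ref{L3}) \\ \hline
$F_2(x,-)$                 & $\phi_2(x,-)$ & (\ref{H2}) \\ \hline
$\theta$                   & $\tau$  & $\partial\tau = \psi - \phi$ \\ \hline
\end{tabular}
\end{center}

\noindent
The main saving comes from the first row.  A reader who wants the usual
formula for the bracket of morphisms can read it off from (\ref{curry}):
\[  [x+h,\,y+h'] = [x,y] + [x,h'] + [h,y] + [h,dh'] . \]
The last term is the derived bracket.  The identity $[h,dh'] = [dh,h']$,
which in \cite{BC} reconciles the two formulas for the bracket and makes
it preserve composites, is for us just the naturality of $[h,-]$.

It is also easy to see the trouble with tensor products studied in
\cite{KMP}.  Take $L_0 = 0$ and $L_1 = k$.  By Proposition \ref{bracket}
the only bilinear functor $L \times L \to L$ is zero.  Yet the 2-vector
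space with objects $L_0 \otimes L_0$ and morphisms $L_1 \otimes L_1$ is
isomorphic to $L$, so it has a linear functor to $L$ for each element of
$k$.  Thus this tensor product does not classify bilinear functors,
whereas linear functors into $\End(L)$ do.

Finally, nothing in Section \ref{2vs} involves the Jacobi identity.
Analogues of Theorem \ref{main} continue to be proved for other sorts of
algebra; see \cite{Das} for a recent one.  Whenever the operations are
linear or bilinear functors, Lemma \ref{dictionary} and Proposition
\ref{bracket} apply unchanged, and we expect them to shorten those proofs
in the same way.

\end{document}
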